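\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{mthm*}{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\un}{\underline{n}}
\newcommand{\flag}[1]{\langle #1\rangle}
\DeclareMathOperator{\RelCat}{RelCat}
\DeclareMathOperator{\Nerve}{Nerve}

\begin{document}
\title{A Short Proof that Fibration Categories are Fibrant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Meier proved that fibration categories, and all their homotopically full subcategories, are fibrant in the Barwick--Kan model structure on relative categories. We give a short proof of this theorem. We fill horns in the zeroth row of the subdivided classifying diagram, using only the axioms and a three-step collapse of the poset of faces of a horn. The whole diagram is then the complete Segal space associated with this row.
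\end{abstract}
\maketitle

\section{Introduction}
A homotopy theory is often given as a category together with a subcategory of weak equivalences, that is, as a \emph{relative category}. Barwick and Kan \cite{BK12} showed that such pairs form a model category, Quillen equivalent to Rezk's model category of simplicial spaces \cite{Rez01}. The comparison functor $N_\xi$ is a doubly subdivided version of Rezk's classifying diagram $N$, and a relative category $\CC$ is fibrant exactly if $N_\xi\CC$ is a complete Segal space. The subject of this note is the following theorem of Meier \cite{Mei16}, which applies in particular to every model category.

\begin{mthm*}
Let $\MM$ be a fibration category. Then $\MM$, and more generally every homotopically full subcategory of $\MM$, is fibrant in the Barwick--Kan model structure.
\end{mthm*}

We use the same axioms as \cite{Mei16}. Thus objects need not be fibrant and factorizations need not be functorial.

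The only earlier proof known to us is Meier's, and it has two independent halves. The first says that $N\MM$ is levelwise equivalent to a complete Segal space. This is taken from Low and Mazel-Gee \cite{LMG15} and Low \cite{Low15}, who extend work of Rezk, Bergner and Barwick--Kan by means of a homotopical calculus of fractions; for a recent account of such calculi see \cite{AC26}. The second half says that $N_\xi\MM$ is Reedy fibrant. Meier reduces this, by a filtration of a product of simplices, to the computation of a homotopy limit over a doubly subdivided horn. For that computation he maps $\MM$ to a Bousfield localization of simplicial presheaves, applies cofinality and decomposition theorems there, and proves that several families of subsets of the horn are contractible.

Our proof differs in two ways. First, a single horn filling argument replaces both halves. It proves the following statement, in which $\Gamma(Q)$ is the complete Segal space that Joyal and Tierney \cite{JT07} attach to a quasi-category $Q$.

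\begin{thm*}
For $\CC$ homotopically full in a fibration category, the zeroth row $Q$ of $N_\xi\CC$ is a quasi-category, and $N_\xi\CC\cong\Gamma(Q)$.
\end{thm*}

Second, the homotopy limit is computed directly from the axioms. The faces of a horn can be discarded one at a time until a single face is left, and each step changes the limit by a base change of a trivial fibration. We need no calculus of fractions, no auxiliary model category, no saturation theorem and no comparison of $N$ with $N_\xi$. Beyond the definition of the model structure and elementary facts on quasi-categories, we quote only that $\Gamma(Q)$ is a complete Segal space.

Several ingredients are borrowed. The construction of a horn filler from a limit cone and a retraction is due to Meier and Ozornova \cite[Lemma 4.2]{MO15} and Meier \cite{Mei16}; we repeat it in full. Discarding elements of a poset in the above way is a relative version of Stong's removal of beat points \cite{Sto66} and of the strong collapses of Barmak and Minian \cite{BM12}. Fern\'andez and Minian \cite{FM14} use such removals to simplify homotopy colimits of spaces. Quasi-categories built from subdivided simplices, with the 2-out-of-6 property governing their invertible edges, appear in work of Szumi{\l}o \cite{Szu14} and of Carranza, Kapulkin and Lindsey \cite{CKL23}.

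Section \ref{RelSection} fixes notation, and Section \ref{FibSection} contains what we need about limits in fibration categories. Section \ref{MainSection} deduces the Main Theorem from a fibrancy criterion and a combinatorial lemma. These are proved in Sections \ref{CritSection} and \ref{HornSection}, respectively.

\section{Relative Categories and Their Subdivisions}\label{RelSection}
A \emph{relative category} is a category with a subcategory of \emph{weak equivalences} that contains all objects. Functors preserving weak equivalences are called \emph{relative}; they are the morphisms of the category $\RelCat$. All categories are taken to be small in a suitable universe. We write $\un$ for the ordered set $\{0<\dots<n\}$. For a poset $P$, the relative poset $\check P$ has only identities as weak equivalences, while in $\hat P$ all morphisms are weak equivalences. Subposets always carry the induced order and relative structure, and a \emph{chain} is a non-empty totally ordered subset.

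\begin{defi}[\cite{BK12}]
Let $P$ be a finite relative poset.
\begin{enumerate}
\item $\xi_tP$ is the set of chains in $P$, ordered by inclusion. A morphism $\sigma\subseteq\tau$ is a weak equivalence if $\max\sigma\to\max\tau$ is one.
\item $\xi_iP$ is the set of chains in $P$, ordered by reverse inclusion. A morphism $A\supseteq B$ is a weak equivalence if $\min A\to\min B$ is one.
\item $\xi P=\xi_t\xi_iP$.
\end{enumerate}
Monotone maps act on these posets by taking images.
\end{defi}

An object of $\xi P$ is thus a \emph{flag} $\sigma=\flag{A_0,\dots,A_m}$ of chains $A_0\supseteq\dots\supseteq A_m$ in $P$, regarded as a set, so that repetitions are ignored. Put $\phi(\sigma)=\min A_m$. Then $\sigma\subseteq\tau$ is a weak equivalence exactly if $\phi(\sigma)\to\phi(\tau)$ is. Inside flags we abbreviate the chains $\{b\}$ and $\{a,b\}$ to $b$ and $ab$. For a simplicial subset $K\subseteq\Nerve P$, let $\xi_iK\subseteq\xi_iP$ consist of the chains that span a simplex of $K$, and set $\xi K=\xi_t\xi_iK\subseteq\xi P$.

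The simplicial space $N_\xi\CC$ of a relative category $\CC$ is given by
\[(N_\xi\CC)_{pq}=\RelCat\bigl(\xi(\check{\underline p}\times\hat{\underline q}),\CC\bigr).\]
In the model structure of \cite[Theorem 6.1]{BK12}, a map is a fibration if and only if $N_\xi$ takes it to a fibration of the Rezk model structure. Hence $\CC$ is fibrant if and only if $N_\xi\CC$ is a complete Segal space, where Reedy fibrancy is part of this notion.

An edge of a quasi-category is \emph{invertible} if it becomes an isomorphism in the homotopy category. We will use the following standard result.

\begin{thm}[{\cite[Proposition 4.10]{JT07}}]\label{JT}
For a quasi-category $Q$, let $\Gamma(Q)_{pq}$ be the set of maps $\Delta[p]\times\Delta[q]\to Q$ that send all edges of $\{i\}\times\Delta[q]$, for $0\leq i\leq p$, to invertible edges. Then $\Gamma(Q)$ is a complete Segal space.
\end{thm}

Joyal and Tierney define $\Gamma(Q)_p$ as the largest Kan complex in $Q^{\Delta[p]}$. This agrees with the description above because invertibility in $Q^{\Delta[p]}$ is detected objectwise \cite[Section 1]{JT07}.

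\section{Fibration Categories and Limits over Posets}\label{FibSection}
\begin{defi}
A \emph{fibration category} is a relative category $\MM$ with a further subcategory of \emph{fibrations}, subject to the axioms below. A fibration is \emph{trivial} if it is also a weak equivalence.
\begin{itemize}
\item[(F1)] There is a terminal object $\ast$, and it is fibrant. Here $X$ is called \emph{fibrant} if $X\to\ast$ is a fibration.
\item[(F2)] Every isomorphism is a weak equivalence, and it is a fibration if its target is fibrant.
\item[(F3)] (2-out-of-6) If composites $gf$ and $hg$ are weak equivalences, so are $f$, $g$ and $h$.
\item[(F4)] The base change of a (trivial) fibration along a map between fibrant objects exists and is a (trivial) fibration.
\item[(F5)] Every map with fibrant target is a weak equivalence followed by a fibration.
\end{itemize}
A full subcategory of $\MM$ is \emph{homotopically full} if, whenever it contains the source or the target of a weak equivalence, it contains both.
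\end{defi}

Taking $f$ or $h$ to be an identity shows that (F3) implies the 2-out-of-3 property. For the rest of this section, $\MM$ is a fibration category.

Let $D$ be a finite poset and $F\colon D\to\MM$ a functor. A \emph{cosieve} is an upward closed subset $U\subseteq D$. We write $F[U]$ for the limit of $F|_U$, if it exists; for example, $F[\emptyset]=\ast$ and $F[D_{\geq d}]=F(d)$. We call $m_d\colon F(d)\to F[D_{>d}]$ the \emph{matching map} at $d$. If $d$ is minimal in the cosieve $U$, then comparing cones gives
\begin{equation}\label{pullback}
F[U]\cong F[U\setminus\{d\}]\times_{F[D_{>d}]}F(d)
\end{equation}
whenever the right hand side exists.

\begin{defi}
We call $F$ \emph{Reedy fibrant} if $F[U]$ exists for every cosieve $U$, and $F[U]\to F[V]$ is a fibration for all cosieves $V\subseteq U$.
\end{defi}

In that case all $F[U]$ are fibrant and all matching maps are fibrations. The next two lemmas are standard (compare \cite{Cis10} and \cite[Chapter 9]{RB06}); we include their short proofs.

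\begin{lemma}\label{Replacement}
Every $F\colon D\to\MM$ admits an objectwise weak equivalence $F\to F'$ to a Reedy fibrant functor.
\end{lemma}
\begin{proof}
We use induction on $|D|$, the empty case being (F1). Let $d\in D$ be minimal and suppose that $F\to F'$ has been constructed on $D\setminus\{d\}$. Extend it to $D$ by factoring $F(d)\to F'[D_{>d}]$ into a weak equivalence $F(d)\to F'(d)$ and a fibration. For a cosieve $U$ containing $d$, \eqref{pullback} and (F4) show that $F'[U]$ exists and that $F'[U]\to F'[U\setminus\{d\}]$ is a fibration. Let $V\subseteq U$ be a cosieve. If $d\notin V$, then $F'[U]\to F'[U\setminus\{d\}]\to F'[V]$ is a composite of fibrations. If $d\in V$, then $F'[U]\to F'[V]$ is a base change of the fibration $F'[U\setminus\{d\}]\to F'[V\setminus\{d\}]$, again by \eqref{pullback}.
\end{proof}

\begin{lemma}\label{Matching}
Let $F$ be Reedy fibrant and let $V\subseteq U$ be cosieves. If $m_d$ is a weak equivalence for all $d\in U\setminus V$, then $F[U]\to F[V]$ is a weak equivalence.
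\end{lemma}
\begin{proof}
A minimal element $d$ of $U\setminus V$ is minimal in $U$. By \eqref{pullback}, the map $F[U]\to F[U\setminus\{d\}]$ is a base change of the trivial fibration $m_d$. Now use induction on $|U\setminus V|$.
\end{proof}

\begin{defi}
Let $x\neq y$ be elements of a finite relative poset $P$. We say that $x$ is \emph{dominated} by $y$ if, for every chain $\sigma$ containing $x$, the set $\sigma\cup\{y\}$ is a chain and $\sigma\to\sigma\cup\{y\}$ is a weak equivalence in $\xi_tP$. We say that $P$ \emph{collapses} to an element $z$ if one can pass from $P$ to $\{z\}$ by repeatedly removing an element that is dominated in the current subposet.
\end{defi}

The following proposition is the only computation of a limit that we need.

\begin{prop}\label{CollapseLimit}
Suppose that $P$ collapses to $z$, and let $F\colon\xi_tP\to\MM$ be a Reedy fibrant relative functor. Then the projection $\lim F\to F(\{z\})$ is a weak equivalence.
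\end{prop}
\begin{proof}
Let $x$ be dominated by $y$, and set $D=\xi_tP$ and $E=\xi_t(P\setminus\{x\})$. By induction on $|P|$, it suffices to show that $F|_E$ is Reedy fibrant and that $\lim F\to\lim F|_E$ is a weak equivalence.

A cosieve $U$ of $E$ gives a cosieve $\widetilde U=\{\sigma\in D\mid\sigma\setminus\{x\}\in U\}$ of $D$. Each $\sigma\in\widetilde U$ has a largest subchain lying in $U$, namely $\sigma\setminus\{x\}$. So cones over $U$ extend uniquely to $\widetilde U$, and $\lim F|_U=F[\widetilde U]$. It follows that $F|_E$ is Reedy fibrant. Moreover, $\widetilde E$ consists of all chains except $\{x\}$. By Lemma \ref{Matching}, it remains to see that $m_{\{x\}}$ is a weak equivalence.

We show by descending induction on $|\sigma|$ that $m_\sigma$ is a weak equivalence for every chain $\sigma$ that contains $x$ but not $y$. Put $\sigma'=\sigma\cup\{y\}$ and consider
\[F(\sigma)\xrightarrow{\ m_\sigma\ }F[D_{>\sigma}]\longrightarrow F[D_{\geq\sigma'}]=F(\sigma').\]
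The chains in $D_{>\sigma}\setminus D_{\geq\sigma'}$ are longer than $\sigma$ and contain $x$ but not $y$. Hence the second map is a weak equivalence, by the induction hypothesis and Lemma \ref{Matching}. The composite is a weak equivalence because $y$ dominates $x$ and $F$ is relative. By 2-out-of-3, so is $m_\sigma$.
\end{proof}

\section{Fibration Categories are Fibrant}\label{MainSection}
Let $n\geq2$ and $0<k\leq n$. We give $\un$ the following relative structure: if $k<n$, only identities are weak equivalences, and if $k=n$, the only further weak equivalence is $(n-1)\to n$. The resulting inclusions of relative posets
\[\xi\Lambda^k[n]\longrightarrow\xi\un\]
will be called the \emph{subdivided horn inclusions}. The following criterion is proved in Section \ref{CritSection}.

\begin{prop}\label{Criterion}
Let $\CC$ be a relative category that satisfies 2-out-of-6 and has the right lifting property with respect to all subdivided horn inclusions. Then the zeroth row $Q$ of $N_\xi\CC$ is a quasi-category and $N_\xi\CC\cong\Gamma(Q)$. In particular, $\CC$ is fibrant.
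\end{prop}

The poset $\xi_i\Lambda^k[n]$ consists of all non-empty subsets of $\un$ other than $\un$ and $\un\setminus\{k\}$, ordered by reverse inclusion. We need one fact about it, proved in Section \ref{HornSection}.

\begin{lemma}\label{HornCollapse}
The relative poset $\xi_i\Lambda^k[n]$ collapses to a subset $T\subset\un$ with $0\in T$.
\end{lemma}

\begin{thm}\label{Filling}
A homotopically full subcategory $\CC$ of a fibration category $\MM$ has the right lifting property with respect to all subdivided horn inclusions.
\end{thm}
\begin{proof}
Set $P=\xi_i\Lambda^k[n]$ and let $F\colon\xi_tP\to\CC$ be a relative functor. Choose a Reedy fibrant replacement $w\colon F\to F'$ in $\MM$ by Lemma \ref{Replacement}. The functor $F'$ is relative by 2-out-of-3. We claim:
\begin{equation}\label{claim}
\text{$\lim F'\to F'(\sigma)$ is a weak equivalence whenever $\phi(\sigma)=0$.}
\end{equation}
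For $\sigma=\flag{T}$, this follows from Lemma \ref{HornCollapse} and Proposition \ref{CollapseLimit}. Every flag $\sigma$ with $\phi(\sigma)=0$, including $\flag T$, is connected to $\flag0$ by the weak equivalences $\sigma\to\sigma\cup\flag0\leftarrow\flag0$. So \eqref{claim} follows by 2-out-of-3.

Let $P^+\subset\xi_i\un$ be obtained from $P$ by adding the subset $\un$. The objects of $\xi_tP^+$ are the flags $\sigma$ and $\sigma^+=\sigma\cup\flag{\un}$ for $\sigma\in\xi_tP$, together with $\flag{\un}$. We extend $F$ to a functor $G\colon\xi_tP^+\to\MM$ by
\[G(\sigma)=F(\sigma),\qquad G(\sigma^+)=F'(\sigma),\qquad G(\flag{\un})=\lim F'.\]
It sends $\sigma^+\to\tau^+$ to $F'(\sigma\to\tau)$, it sends $\sigma\to\tau^+$ to $w_\tau\circ F(\sigma\to\tau)$, and it sends $\flag{\un}\to\tau^+$ to the projection from the limit. Since $\phi(\sigma^+)=\phi(\sigma)$, it preserves the weak equivalences whose source is not $\flag{\un}$. As $n\geq2$, the only weak equivalence in $\un$ with source $0$ is the identity. Thus $\flag{\un}\to\tau^+$ is a weak equivalence only if $\phi(\tau)=0$, and then $G$ preserves it by \eqref{claim}. So $G$ is relative. It takes values in $\CC$, because $w$ and \eqref{claim} connect each of its values to a value of $F$ by weak equivalences.

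Finally, define $\rho\colon\xi_i\un\to P^+$ by sending $\un\setminus\{k\}$ to $\un$ and fixing all other subsets. This map is monotone, and it preserves minima because $k>0$. It is therefore a relative functor, and $G\circ\xi_t(\rho)\colon\xi\un\to\CC$ is a relative functor extending $F$.
\end{proof}

A full subcategory of $\MM$ inherits the 2-out-of-6 property. So Proposition \ref{Criterion} and Theorem \ref{Filling} together prove both theorems of the introduction.

\begin{remark}
Both halves of Meier's proof are now consequences. The simplicial space $N_\xi\CC$ is Reedy fibrant because it is a complete Segal space. Since $N\CC\to N_\xi\CC$ is a levelwise weak equivalence \cite{BK12}, every Reedy fibrant replacement of $N\CC$ is a complete Segal space as well.
\end{remark}

\section{The Fibrancy Criterion}\label{CritSection}
In this section we prove Proposition \ref{Criterion}. Let $\CC$ be a relative category satisfying 2-out-of-6, and let $Q$ be the zeroth row of $N_\xi\CC$, so that $Q_n=\RelCat(\xi\check{\un},\CC)$.

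Let $P$ be a finite poset and $K\subseteq\Nerve P$ a simplicial subset. Call a functor $F\colon\xi K\to\CC$ \emph{admissible} if $F(\sigma\to\tau)$ is a weak equivalence whenever $\phi(\sigma)=\phi(\tau)$. Such a functor defines a simplicial map $f\colon K\to Q$, which sends a simplex $s\colon\un\to P$ to $F\circ\xi(s)$. The assignment $F\mapsto f$ is natural in $(P,K)$, and it is a bijection from admissible functors to simplicial maps. Indeed, $K$ is the union of the simplices spanned by the chains $A\in\xi_iK$, and $\xi K$ is the union of the downward closed subposets $\xi A$, with $\xi A\cap\xi B=\xi(A\cap B)$. So both sides consist of the families of admissible functors $\xi A\to\CC$ that agree on intersections.

We call an edge $\xi\check{\underline1}\to\CC$ of $Q$ \emph{marked} if it sends $\flag{01}\to\flag{01,1}$ to a weak equivalence. Degenerate edges are constant functors and hence marked.

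\begin{lemma}\label{Marking}
Let $F\colon\xi K\to\CC$ be admissible, with associated map $f\colon K\to Q$.
\begin{enumerate}
\item For $\sigma\subseteq\tau$ in $\xi K$, the morphism $F(\sigma\to\tau)$ is a weak equivalence if and only if $f$ sends the edge $\phi(\sigma)\to\phi(\tau)$ to a marked edge.
\item Given a relative structure on $P$, the functor $F$ is relative if and only if $f$ sends all edges of $K$ that are weak equivalences in $P$ to marked edges.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $a=\phi(\sigma)$ and $b=\phi(\tau)$. For $a=b$ both conditions in (1) hold, so assume $a<b$. The smallest member $A$ of $\sigma$ contains $a$ and $b$, and we have the following diagram in $\xi K$:
\[\xymatrix@C=1.6em{
\sigma\ar@{=}[r]\ar[d]&\sigma\ar[d]&\flag{A}\ar[l]\ar[r]\ar[d]&\flag{A,ab}\ar[d]&\flag{ab}\ar[l]\ar[d]\\
\tau\ar[r]&\tau\cup\flag{b}&\flag{A,b}\ar[l]\ar[r]&\flag{A,ab,b}&\flag{ab,b}\ar[l]
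}\]
The map $\phi$ has value $a$ on the top row and $b$ on the bottom row, so $F$ takes all horizontal arrows to weak equivalences. By 2-out-of-3, it takes the leftmost vertical arrow to a weak equivalence if and only if it does so with the rightmost one. This is (1). Part (2) follows, since every edge $a\to b$ of $K$ is the image of $\flag{ab}\to\flag{ab,b}$ under $\phi$.
\end{proof}

\begin{lemma}\label{Invertible}
If $\CC$ has the right lifting property with respect to all subdivided horn inclusions, then $Q$ is a quasi-category, and an edge of $Q$ is invertible if and only if it is marked.
\end{lemma}
\begin{proof}
By Lemma \ref{Marking}(2), the lifting property provides fillers for all inner horns in $Q$, and for all horns $\Lambda^2[2]\to Q$ whose edge $1\to2$ is marked. In particular, $Q$ is a quasi-category.

In $\xi\un$, let $\sigma_i$ be the flag formed by the sets $\{l,\dots,n\}$ for $0\leq l\leq i$. Then $\sigma_0\subset\dots\subset\sigma_n$ and $\phi(\sigma_i)=i$. By Lemma \ref{Marking}(1), the edge $i\to j$ of a simplex $s\in Q_n$ is marked exactly if $s(\sigma_i\to\sigma_j)$ is a weak equivalence. Hence marked edges satisfy 2-out-of-3 in every $2$-simplex and 2-out-of-6 in every $3$-simplex.

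Let $e$ be a marked edge. Filling the horn $\Lambda^2[2]$ with $e$ on $1\to2$ and a degenerate edge on $0\to2$ gives a right inverse $e'$ of $e$ in the homotopy category. By 2-out-of-3, $e'$ is marked, so it has a right inverse as well. Thus $e'$ is invertible, and so is $e$.

Conversely, let $e$ be invertible. The two inverse relations are witnessed by $2$-simplices, which we place on the faces $012$ and $123$ of $\Delta[3]$ so that $1\to2$ is $e$ and the edges $0\to2$ and $1\to3$ are degenerate. Fill the inner horn $0\to1\to3$ and then the resulting horn $\Lambda^1[3]$. Applying 2-out-of-6 to this $3$-simplex shows that $e$ is marked.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Criterion}]
The nerve of $\check{\underline p}\times\hat{\underline q}$ is $\Delta[p]\times\Delta[q]$, and its weak equivalences are the edges of the simplices $\{i\}\times\Delta[q]$. By Lemma \ref{Marking}(2), the set $(N_\xi\CC)_{pq}$ is thus naturally identified with the set of maps $\Delta[p]\times\Delta[q]\to Q$ that send these edges to marked edges. By Lemma \ref{Invertible}, $Q$ is a quasi-category and this set is $\Gamma(Q)_{pq}$. So $N_\xi\CC\cong\Gamma(Q)$, which is a complete Segal space by Theorem \ref{JT}.
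\end{proof}

\section{Collapsing the Faces of a Horn}\label{HornSection}
It remains to prove Lemma \ref{HornCollapse}. Let $R$ be a subposet of $\xi_i\un$ and let $A,B\in R$. Then $A$ is dominated by $B$ in each of the following situations:
\begin{itemize}
\item[(a)] $B\supsetneq A$, and every proper superset of $A$ in $R$ is comparable with $B$.
\item[(b)] $B\subsetneq A$, every proper subset of $A$ in $R$ is contained in $B$, and $\min A\to\min B$ is a weak equivalence in $\un$.
\end{itemize}
Indeed, in both cases $B$ can be added to every flag in $R$ that has $A$ as a member. In case (a) this leaves the smallest member of the flag unchanged. In case (b) it either leaves the smallest member unchanged or changes it from $A$ to $B$.

\begin{proof}[Proof of Lemma \ref{HornCollapse}]
Let $j=n$ if $k<n$, and $j=n-1$ if $k=n$. Set $T=\un\setminus\{j\}$. As $j$ is neither $0$ nor $k$, the set $T$ contains $0$ and $k$ and belongs to $\xi_i\Lambda^k[n]$. We remove all other sets in three rounds.

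First remove the sets $A$ with $k\notin A$, in order of decreasing size. The set $B=A\cup\{k\}$ is present, since $A\neq\un\setminus\{k\}$. When $A$ is removed, all its remaining proper supersets contain $k$ and hence $B$. So (a) applies.

We are left with the proper subsets of $\un$ that contain $k$. Next remove those $A$ that contain $j$, in order of increasing size, using $B=A\setminus\{j\}$. When $A$ is removed, its remaining proper subsets do not contain $j$ and hence lie in $B$. We have $\min A=\min B$ unless $k=n$ and $A=\{n-1,n\}$, in which case $\min A\to\min B$ is the weak equivalence $(n-1)\to n$. So (b) applies.

All remaining sets are contained in $T$. Remove those different from $T$ in any order, using (a) with $B=T$.
\end{proof}

\end{document}
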